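\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sk}{\mathcal{S}_{k,\theta}}
\newcommand{\TRS}{{\rm TRS}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Classification of Deep Holes of Twisted Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep hole of a linear code is a word whose distance to the code equals the covering radius. Fang, Xu and Zhu classified the deep holes of the full-length twisted Reed-Solomon code $\TRS_k(\F_q,\theta)$ for $k$ above roughly $3q/4$, with separate arguments for even and odd $q$. We give one short proof for all characteristics. We puncture the code to length $k+3$ and count triples of field elements with a given sum, using Hasse's bound for a plane cubic. The same proof shows that all deep holes are standard for $\frac{2q+2\sqrt q-7}{3}<k\le q-4$, and it applies to general evaluation sets. The cases $k=q-3,q-2,q-1$ are obtained for every $q\ge 8$.
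\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $\F_q$ is a finite field of characteristic $p$. The error distance of a word $u\in\F_q^n$ to a linear code $C\subseteq\F_q^n$ is the least Hamming distance from $u$ to a codeword. Its largest value is the covering radius $\rho(C)$, and a word at error distance $\rho(C)$ is a deep hole of $C$.

\begin{definition}
A word on a set $\A\subseteq\F_q$ is a function $u:\A\to\F_q$. We identify it with its generating polynomial, the polynomial of degree less than $|\A|$ that takes the same values on $\A$. The degree of this polynomial is written $\deg_\A u$.
\end{definition}

The words of degree less than $k$ form the Reed-Solomon code of dimension $k$, and the words of degree exactly $k$ are deep holes of it. Cheng and Murray \cite{CM07} conjectured that for $\A=\F_q$ there are no others; in characteristic two some dimensions have to be excepted. Zhuang, Cheng and Li \cite{ZCL16} settled the prime fields. Kaipa \cite{K17} settled $k\ge\lfloor (q-1)/2\rfloor$ by means of a theorem of Seroussi and Roth \cite{SR86}. Recently Chen and Huang \cite{CH26} treated all dimensions for $q>19683$; see also \cite{Fan26,Fang26}.

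Twisted Reed-Solomon (TRS) codes are due to Beelen, Puchinger and Rosenkilde \cite{BPR22}. We consider the following family.

\begin{definition}
Fix $k\ge2$ and $\theta\in\F_q^*$, and let $\Sk$ be the span of $1,X,\dots,X^{k-2}$ and $X^{k-1}+\theta X^k$. For $|\A|>k$, the code $\TRS_k(\A,\theta)$ consists of the words on $\A$ generated by $\Sk$. A word is called standard if it equals $aX^k+f$ with $a\in\F_q^*$ and $f\in\Sk$, that is, if it has degree at most $k$ and is not a codeword.
\end{definition}

Fang, Xu and Zhu \cite{FXZ} showed that standard words are deep holes. Their main theorem \cite[Theorems 2 and 3]{FXZ} says that $\TRS_k(\F_q,\theta)$ has no other deep holes when
\begin{equation}\label{old}
\tfrac{3q-4}{4}\le k\le q-4\ \ (q\text{ even}),\qquad
\tfrac{3q+3\sqrt q-7}{4}\le k\le q-4\ \ (q\text{ odd}),
\end{equation}
and it lists the deep holes for $k\ge q-3$, for even $q\ge8$ and odd $q>16$.\footnote{We follow the statement in \cite{FXZ}. In \cite{GWZ} the even bound is quoted as $(3q-8)/4$; Theorem \ref{thm3} covers that bound too when $q\ge64$.} For even $q$ their proof uses the Schwartz-Zippel lemma and cubic Gauss sums. For odd $q$ it uses the Seroussi-Roth theorem and Weil's bound. Each parity then needs a further case analysis for $k=q-3$. Gu, Wang and Zhang \cite{GWZ} obtained similar ranges for $\A=\F_q^*$.

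\subsection{Main Results}

The first statement is \cite[Theorem 1]{FXZ}. We reprove it to keep the paper self-contained.

\begin{theorem}\label{thm1}
If $|\A|=n>k$, then $\TRS_k(\A,\theta)$ has covering radius $n-k$, and every standard word is a deep hole.
\end{theorem}

Our condition on the dimension is
\begin{equation}\label{H}
k>\frac{2q+2\sqrt q-7}{3}\qquad\text{or}\qquad (q,k)=(16,11).
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{H}, and let $\A\subseteq\F_q$ with $|\A|\ge k+4$. If $|\A|=k+4$, assume also that $\theta^{-1}+\sum_{\alpha\in\A}\alpha\neq0$. Then every deep hole of $\TRS_k(\A,\theta)$ is standard.
\end{theorem}

For the full-length code we obtain the following classification. Here ${\rm Tr}$ is the absolute trace and $\eta$ is the quadratic character.

\begin{theorem}\label{thm3}
Let $q\ge8$, and let $u$ be a word on $\F_q$.
\begin{description}
\item[(i)] Suppose that $k=q-1$, or that $k\le q-4$ and \eqref{H} holds. Then $u$ is a deep hole of $\TRS_k(\F_q,\theta)$ if and only if it is standard.
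\item[(ii)] Suppose that $k=q-2$, and write $u=w_0X^{q-1}+w_1X^{q-2}+f$ with $f\in\Sk$. Then $u$ is a deep hole if and only if $w_0=0\neq w_1$, or $w_0\ne0$ and
\[
{\rm Tr}(\theta w_1/w_0)=1\ \ (q\text{ even}),\qquad \eta(w_0^2-4\theta w_0w_1)=-1\ \ (q\text{ odd}).
\]
\item[(iii)] Suppose that $k=q-3$. Then $u$ is a deep hole if and only if it is standard, or $q\equiv2\pmod 3$ and $u=a\big(X^{q-2}+\frac1{3\theta}X^{q-3}\big)+f$ with $a\in\F_q^*$ and $f\in\Sk$.
\end{description}
\end{theorem}

Theorem \ref{thm3} contains the whole main theorem of \cite{FXZ}. Indeed, the lower bounds in \eqref{old} exceed $(2q+2\sqrt q-7)/3$ by
\[
\frac{(\sqrt q-4)^2}{12}\qquad\text{and}\qquad\frac{q+\sqrt q+7}{12},
\]
respectively, and the first difference vanishes only for $q=16$, where the bound is $11$. So \eqref{old} implies \eqref{H}. In part (iii), the condition $q\equiv2\pmod3$ means that $m$ is odd when $q=2^m$ (and then $3\theta=\theta$), and it means that $\eta(-3)=-1$ when $q$ is odd. Theorem \ref{thm2} with $\A=\F_q^*$ likewise contains the result of \cite{GWZ} for $k\le q-5$.

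The proof rests on two observations. First, a deep hole stays a deep hole when coordinates are deleted, so everything is decided at length $k+3$. Second, at that length the obstructions to being a deep hole are triples of field elements, and different triples are disjoint. Hence a small set of deleted coordinates cannot destroy them all.

Several ingredients have earlier sources. Changing the evaluation set one point at a time is an idea found in \cite{SR86,ZCL16}. Proposition \ref{crit} is the determinant criterion of \cite{FXZ}, written with the kind of linear functional used for Reed-Solomon codes in \cite{K17,CH26}. The conic and the cubic of Lemma \ref{triples} also occur in \cite{FXZ}, where their points are counted by character sums. Finding a chord through a given point by counting points on an auxiliary curve is the method of Segre and Lombardo-Radice, which was applied to cubics in \cite{Sz85,HV88}.

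Section \ref{sec2} contains two lemmas, and Section \ref{sec3} proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}. Section \ref{sec5} describes what remains open.

\section{Preliminaries}\label{sec2}

For a word $u$ on $\A$ and a nonempty subset $\T\subseteq\A$ we use the following notation.
\begin{itemize}
\item $P_\T(X)=\prod_{\alpha\in\T}(X-\alpha)$ and $s_\T=\theta^{-1}+\sum_{\alpha\in\T}\alpha$.
\item $\deg_\T u$ is the degree of the restriction of $u$ to $\T$.
\item $L_\T(g)=\sum_{\alpha\in\T}u(\alpha)g(\alpha)/P_\T'(\alpha)$ for $g\in\F_q[X]$.
\item $m_i=L_\A(X^i)$. We call these numbers the moments of $u$ on $\A$.
\end{itemize}

\subsection{Interpolation Sums}

By Lagrange's formula, every polynomial $g$ of degree less than $|\T|$ satisfies
\begin{equation}\label{lag}
\sum_{\alpha\in\T}\frac{g(\alpha)}{P_\T'(\alpha)}=\text{the coefficient of }X^{|\T|-1}\text{ in }g.
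\end{equation}

\begin{lemma}\label{interp}
Let $u$ be a word on $\A$, where $|\A|=n\ge2$.
\begin{description}
\item[(i)] For $a\in\A$ we have $s_{\A\setminus\{a\}}=s_\A-a$ and $L_{\A\setminus\{a\}}(g)=L_\A\big((X-a)g\big)$.
\item[(ii)] If $u\ne0$, its first nonzero moment has index $n-1-\deg_\A u$.
\item[(iii)] If $n\ge k+3$ and $\deg_\A u>k$, then $\deg_{\A\setminus\{a\}}u>k$ for all but at most one $a\in\A$.
\end{description}
\end{lemma}

\begin{proof}
Part (i) follows from $P_\A'(\alpha)=(\alpha-a)P_{\A\setminus\{a\}}'(\alpha)$ for $\alpha\in\A\setminus\{a\}$. For (ii), apply \eqref{lag} to $X^iu$ with $i\le n-1-\deg_\A u$. For (iii), suppose that polynomials of degree at most $k$ match $u$ on $\A\setminus\{a\}$ and on $\A\setminus\{a'\}$, where $a\ne a'$. They agree at $n-2>k$ points, so they are equal, and then $\deg_\A u\le k$.
\end{proof}

\subsection{Triples with a Given Sum}

We quote two textbook facts. A nonsingular projective conic over $\F_q$ has $q+1$ rational points \cite[Chapter 7]{Hir98}. A nonsingular projective plane cubic over $\F_q$ with a rational point has at least $q+1-2\sqrt q$ rational points; this is Hasse's bound \cite[Theorem V.1.1]{Sil09}.

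We say that a set $\B\subseteq\F_q$ \emph{blocks} a system of equations in $x,y,z$ if no solution in $\F_q^3$ has two different entries outside $\B$.

\begin{lemma}\label{triples}
Let $b,d,e\in\F_q$, and suppose that $\B$ blocks one of the systems
\begin{align}
x+y+z&=b, & xyz&=d, &&\text{where } d\ne0,\tag{I}\label{I}\\
x+y+z&=b, & xy+yz+zx&=e, &&\text{where } b^2\neq3e.\tag{II}\label{II}
\end{align}
Then $3|\B|\ge q-2-2\sqrt q$. If $q=16$ and $|\B|=2$, then the system is \eqref{I} with $b=0$, and the two elements of $\B$ have the same cube.
\end{lemma}

\begin{proof}
Call a solution constant if $x=y=z$, and let $N$ be the number of nonconstant solutions. In both systems $x$ determines $y+z$ and $yz$. Hence two solutions with a common entry are permutations of each other. A permutation class with three different entries contains six solutions and has at least two entries in $\B$. A class with exactly two different entries contains three solutions and has at least one entry in $\B$. Therefore
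\[
N\le 3|\B|.
\]
We now show that $N\ge q-2-2\sqrt q$.

System \eqref{II} has no constant solution, since one would give $b^2=9x^2=3e$. Eliminating $z$ leaves $x^2+xy+y^2-b(x+y)+e=0$. If $p=3$, this reads $(x-y)^2=b(x+y)-e$ with $b\ne0$, so $N=q$. If $p\ne3$, replacing $x,y$ by $x+b/3,\ y+b/3$ gives
\begin{equation}\label{conic}
x^2+xy+y^2=(b^2-3e)/3.
\end{equation}
This conic is nonsingular and has at most two points at infinity, so $N\ge q-1$.

System \eqref{I} is the cubic curve $xy(b-x-y)=d$. It meets the line at infinity in three distinct rational points, which are therefore nonsingular. Its partial derivatives are $y(z-x)$ and $x(z-y)$, so an affine singular point has $x=y=z$. The equations $3x=b$ and $x^3=d$ have at most one common root, and such a root lies in $\F_q$. Thus if there is no constant solution, the cubic is nonsingular, and Hasse's bound gives $N\ge q-2-2\sqrt q$. If $(c,c,c)$ is a solution, then so is
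\[
\big(c+\mu,\ c+t\mu,\ c-(1+t)\mu\big),\qquad \mu=-\frac{c(1+t+t^2)}{t(1+t)},
\]
for every $t\in\F_q$ with $t(1+t)(1+t+t^2)\ne0$. These solutions differ from each other and from $(c,c,c)$, so $N\ge q-4$. This proves the inequality.

Finally, let $q=16$ and $|\B|=2$. The bounds above force $N=6$, and the system must be \eqref{I} with no constant solution. A solution with a repeated entry is a permutation of $(x,x,b)$ with $bx^2=d$. If $b\neq0$, there is exactly one such $x$, and $N$ would be odd. So $b=0$, and the six solutions form one class, whose three entries include both elements of $\B$. Multiplication by a primitive cube root of unity $\omega\in\F_{16}$ preserves the solutions, so these entries have the form $x,\omega x,\omega^2x$.
\end{proof}

\section{The Covering Radius and the Standard Deep Holes}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
The code has dimension $k$, so every word agrees with some codeword on an information set of $k$ positions. Hence the covering radius is at most $n-k$. A standard word differs from each codeword by a nonzero polynomial of degree at most $k$, so it agrees with each codeword in at most $k$ positions. Its error distance is therefore $n-k$.
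\end{proof}

Consequently, $u$ is a deep hole exactly when it agrees with no member of $\Sk$ at $k+1$ points. In particular, \emph{the restriction of a deep hole to a subset with more than $k$ elements is again a deep hole.}

\section{Completeness of the Standard Deep Holes}\label{sec4}

\subsection{Deep Holes in Terms of Moments}

\begin{proposition}\label{crit}
Let $r=|\A|-k\ge1$. A word $u$ is a deep hole of $\TRS_k(\A,\theta)$ if and only if
\[
L_\A\big((X-x_1)\cdots(X-x_r)\big)\ne0
\]
whenever $x_1,\dots,x_{r-1}$ are distinct elements of $\A$ and $x_1+\dots+x_r=s_\A$.
\end{proposition}

\begin{proof}
The set $\T=\A\setminus\{x_1,\dots,x_{r-1}\}$ runs through all $(k+1)$-subsets of $\A$. By Lemma \ref{interp}(i), $x_r=s_\T$ and the displayed quantity equals $L_\T(X-s_\T)$. Let $h=h_kX^k+h_{k-1}X^{k-1}+\cdots$ interpolate $u$ on $\T$. Applying \eqref{lag} to $(X-s_\T)h-h_kP_\T$ gives
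\[
L_\T(X-s_\T)=h_{k-1}-s_\T h_k+h_k\sum_{\alpha\in\T}\alpha=h_{k-1}-\theta^{-1}h_k .
\]
This is zero exactly when $h\in\Sk$, that is, when $u$ agrees with a codeword on $\T$.
\end{proof}

\subsection{Codes of Length $k+3$}

Condition \eqref{H} says that
\begin{equation}\label{small}
3(q-k-3)<q-2-2\sqrt q,
\end{equation}
except for $(q,k)=(16,11)$, where the two sides are equal. If \eqref{H} holds and $|\A|\ge k+3$, it follows that $q\ge8$ and that, for every $t\in\F_q$,
\begin{equation}\label{room}
|\{a\in\A:\ t-a\in\A\}|\ \ge\ 2|\A|-q\ \ge\ (\sqrt q+2)^2/3\ >\ 6.
\end{equation}

\begin{proposition}\label{three}
Assume \eqref{H}. Let $|\A|=k+3$, and let $u$ be a deep hole of $\TRS_k(\A,\theta)$. Put $s=s_\A$ and $\lambda=m_3-sm_2$.
\begin{description}
\item[(i)] If $m_0=0\ne m_1$, then $s^2m_1+3\lambda=0$.
\item[(ii)] If $m_0\neq0$ and $s\in\A$, then $(q,k)=(16,11)$, and the two elements $\beta,\beta'$ of $\F_q\setminus\A$ satisfy $(\beta+s)^3=(\beta'+s)^3$.
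\end{description}
\end{proposition}

\begin{proof}
By Proposition \ref{crit}, being a deep hole means precisely that $\B=\F_q\setminus\A$ blocks the symmetric system
\begin{equation}\label{sys}
x+y+z=s,\qquad \lambda+m_1(xy+yz+zx)-m_0\,xyz=0.
\end{equation}
Note that $|\B|=q-k-3$.

\textbf{(i)} If $s^2m_1+3\lambda\ne0$, then \eqref{sys} is system \eqref{II} with $b=s$ and $e=-\lambda/m_1$. By \eqref{small} and Lemma \ref{triples}, $\B$ cannot block it, even when $(q,k)=(16,11)$.

\textbf{(ii)} Put $c=m_1/m_0$ and $d=\lambda/m_0+c^2s-c^3$. Then \eqref{sys} becomes
\[
x+y+z=s,\qquad (x-c)(y-c)(z-c)=d.
\]
Suppose that $d=0$, so that $(c,\,y,\,s-c-y)$ is a solution for every $y$. If $c\in\A$, take any $y\in\A\setminus\{c\}$. If $c\notin\A$, then $c\ne s$, so at most one $y$ satisfies $2y=s-c$. By \eqref{room} we can then make $y$ and $s-c-y$ different elements of $\A$. Either choice contradicts the blocking property.

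Hence $d\neq0$, and the translate $\B-c$ blocks system \eqref{I} with $b=s-3c$. By \eqref{small} and Lemma \ref{triples}, we must have $(q,k)=(16,11)$, $c=s$ and $(\beta-c)^3=(\beta'-c)^3$.
\end{proof}

\subsection{Codes of Length at Least $k+4$}

\begin{proof}[Proof of Theorem \ref{thm2}]
A deep hole of degree at most $k$ is standard. Suppose therefore that $u$ is a deep hole with $\deg_\A u>k$.

As long as $|\A|\ge k+5$, Lemma \ref{interp}(iii) lets us delete a point $a\neq s_\A$ while keeping the degree above $k$. The restriction is still a deep hole, and $s_{\A\setminus\{a\}}\neq0$. So we may assume that $|\A|=k+4$ and $s=s_\A\ne0$. By Lemma \ref{interp}(ii), the moments $m_0,m_1,m_2$ are not all zero.

For every $a\in\A$, Proposition \ref{three} applies to the restriction of $u$ to $\A\setminus\{a\}$. By Lemma \ref{interp}(i), the quantities appearing there are
\begin{gather*}
s'=s-a,\qquad m_0'=m_1-am_0,\qquad m_1'=m_2-am_1,\\
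\lambda'=m_4-sm_3+a(s-a)m_2 .
\end{gather*}

\emph{Case 1: $m_0=m_1=0$.} Then $m_0'=0$ and $m_1'=m_2\ne0$, so part (i) gives
\[
m_2(s-a)(s+2a)+3(m_4-sm_3)=0\qquad\text{for all }a\in\A.
\]
The left side is a polynomial in $a$ of degree at most two, and its linear coefficient is $sm_2\ne0$. Since $|\A|>2$, this is impossible.

\emph{Case 2: $(m_0,m_1)\neq(0,0)$.} By \eqref{room}, at least six elements $a\in\A$ have $s-a\in\A$. At most one of them has $2a=s$, because $s\neq0$, and at most one has $m_1=am_0$. For each of the others, $s'\in\A\setminus\{a\}$ and $m_0'\neq0$. By part (ii), $(q,k)=(16,11)$, so $\F_q\setminus\A$ is a single point $\beta$, and
\[
(\beta+s+a)^3=(a+s')^3=s^3 .
\]
This cubic equation in $a$ would have at least four roots, a contradiction.
\end{proof}

\subsection{The Full-Length Code}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $\A=\F_q$ we have $s=s_\A=\theta^{-1}\ne0$.

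\textbf{(i)} For $k\le q-4$, combine Theorems \ref{thm1} and \ref{thm2}. For $k=q-1$, every word has degree at most $k$, so every word outside the code is standard.

For the other two parts put $r=q-k$. After subtracting a codeword, we may assume that $u=\sum_{i=0}^{r-1}w_iX^{q-1-i}$. We have $P_\A'=-1$. For $j>0$, the sum $\sum_{\alpha\in\F_q}\alpha^j$ is $-1$ if $q-1$ divides $j$, and is $0$ otherwise. Therefore $m_i=w_i$ for $i<r$, and $m_r=0$.

\textbf{(ii)} Here
\[
L_\A\big((X-x)(X-s+x)\big)=-s\,(\theta w_0x^2-w_0x+w_1).
\]
By Proposition \ref{crit}, $u$ is a deep hole exactly when $\theta w_0x^2-w_0x+w_1$ has no zero in $\F_q$. For $w_0=0$ this means $w_1\neq0$. For $w_0\ne0$ and odd $q$, it means that the discriminant is a nonsquare. For $w_0\ne0$ and even $q$, put $y=\theta x$. The equation $y^2+y=\theta w_1/w_0$ has no solution exactly when its right side has trace $1$.

\textbf{(iii)} Condition \eqref{H} holds because $q-2>2\sqrt q$ for $q\ge8$. Proposition \ref{three}(ii) shows that a deep hole has $w_0=0$. If also $w_1=0$, then $u$ is zero or standard.

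Now let $w_0=0\ne w_1$. Since $\lambda=-w_2/\theta$, Proposition \ref{three}(i) shows that a deep hole has $w_1=3\theta w_2$, and in particular $p\neq3$. Assume this relation. Then \eqref{sys} has the form \eqref{II}, but with $b^2=3e$, so the translation leading to \eqref{conic} turns it into $x^2+xy+y^2=0$. This equation has a solution with $x\neq y$ exactly when $\F_q$ contains a primitive cube root of unity. By Proposition \ref{crit}, $u$ is a deep hole exactly when $q\equiv2\pmod 3$.
\end{proof}

\section{Conclusion}\label{sec5}

We have derived the classification of \cite{FXZ} from a single count of triples, uniformly in the characteristic. The count also lowers the threshold on $k$ from about $3q/4$ to about $2q/3$ and allows general evaluation sets.

Fang, Xu and Zhu conjecture that all deep holes of $\TRS_k(\F_q,\theta)$ are standard for $2\le k\le q-4$. We do not prove this for dimensions outside \eqref{H}. The constant $2/3$ is the limit of Lemma \ref{triples}: keeping one entry of each permutation class and deleting the others produces a blocking set of size $N/3$, which is about $q/3$. Further progress along these lines would have to compare different choices of the deleted coordinates.

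\end{document}
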